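\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title{Perfect Sample Privacy without Knowing the Data Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A disclosure has perfect sample privacy if it is exactly independent of each individual sample of a dataset. The known general construction needs the joint distribution of the dataset and takes time exponential in the number of samples. We remove both requirements. Given independent reference datasets from the same source, a polynomial-time mapping can be exactly private for every distribution, however the samples are correlated. For $n$ binary samples and $\tilde O(n/\delta^2)$ references, it outputs at most $n+1$ candidates that include the true dataset with probability at least $1-\delta$. The information withheld can be brought arbitrarily close to $\log(n+1)$ bits, which is the worst-case optimum even when the distribution is known. For a latent feature with a bounded alphabet, the same method attains a robust form of the synergistic disclosure capacity, and we show that this form is the right benchmark. For noisy datasets it is a fully polynomial approximation scheme for the capacity itself. Lower bounds show that the number of references and the information withheld are nearly optimal, already for independent fair bits.
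\end{abstract}
\begin{IEEEkeywords}
Perfect privacy, synergistic disclosure, unknown statistics, sample complexity, polynomial-time algorithms
\end{IEEEkeywords}

\section{Introduction}

\subsection{Context}

Whoever holds personal data is asked to share what the data say collectively and to withhold what they say about any single entry. The strictest reading of the second demand is statistical independence: a publication should leave an observer's beliefs about each entry exactly as they were. This guarantee has no parameter to tune and survives any post-processing. Rassouli, Rosas and G\"und\"uz \cite{RRG} studied it under the name \emph{perfect sample privacy}. They proved that there are mappings that satisfy it and still reveal all but a logarithmic number of bits of a large dataset.

Two obstacles, both identified in \cite{RRG}, separate this existence result from a usable method. The first is computational. The optimal mapping is found by listing the vertices of a polytope, which for $n$ binary samples with full support is a search over $\binom{2^n}{n+1}$ candidates. The faster heuristics of \cite{RRG} need independent samples or independent groups of samples. The second obstacle is statistical. Independence is a system of equalities, and a mapping designed for an estimated distribution will in general violate them under the true one.

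One might therefore expect perfect privacy to degrade into approximate privacy as soon as the distribution has to be learned. This paper shows that it need not. The whole cost of not knowing the distribution can be charged to utility, and that cost is small.

\subsection{Scenario and related work}

A user holds a dataset $X^n=(X_1,\dots,X_n)$ with distribution $p$, correlated with a latent feature $W$. She discloses a variable $Y$ that must be independent of every $X_i$, and its utility is $I(W;Y)$. The largest possible utility is the \emph{synergistic disclosure capacity} $I_s$ of \cite{RRG}. The setting belongs to the study of privacy against statistical inference \cite{CF,CMM}. It has been extended to protect subsets of samples \cite{RG}, and $I_s$ serves as a measure of synergy in \cite{RMRB}. A related exact optimization problem, with one private variable, is NP-hard \cite{CST}.

We give the user no description of $p$. She has only $m$ \emph{reference datasets}, drawn independently from $p$. The analyst may know $p$ and the mapping, but does not see the references except through $Y$. The references themselves are not protected. They may be records that need no protection or, when a generative model for $p$ is available, simulations. In the latter case they are just private randomness, so our algorithms are also efficient algorithms for the original problem of \cite{RRG}.

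Work on information-theoretic privacy with unknown statistics has aimed at bounding the leakage. Diaz \emph{et al.} \cite{DWCS} show that, for several leakage measures, the guarantees of a mapping designed from $m$ observations deviate by $O(m^{-1/2})$. Grosse \emph{et al.} \cite{GSSO} also design mappings from empirical distributions, and Ye \emph{et al.} \cite{YCR} bound the leakage caused by a mismatched model.

Exact distribution-free independence is known for a single observed attribute in fair regression \cite{CDHOP,CS}. There one replaces a score by its randomized rank among the records with the same attribute value. This device does not protect $n$ overlapping attributes at once, since the group sharing all $n$ values is the dataset itself.

We borrow from mechanism design the idea of hiding the true input in a pool of fresh draws and optimizing over the pool \cite{HKM,DX}. On its own this does not give independence (Example~\ref{ex:naive}). Our construction also uses the outlier removal of Dunagan and Vempala \cite{DV}, the monotonicity of leverage scores as exploited in \cite{CLMMPS}, and a least-squares correction of weights as in survey calibration \cite{DS}. The new ingredient is an exchange between two halves of the pool, which makes the estimation errors cancel identically.

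\subsection{Contributions}

Let $d=1+\sum_i(|\mathcal X_i|-1)$, so that $d=n+1$ for binary samples. We call a mapping \emph{universal} if it has perfect sample privacy for every $p$.

Our main result, Theorem~\ref{th:main}, converts any method for designing private mappings for small explicit distributions into a universal mapping. The conversion takes polynomial time and $\tilde O(d/\delta^2)$ references. With probability at least $1-\delta$ it applies the given method, unchanged, to a slightly trimmed empirical distribution.

For a latent feature with a bounded alphabet, Theorem~\ref{th:cap} gives a polynomial-time universal mapping whose utility is arbitrarily close to the smallest capacity found within total variation distance $\delta$ of $p$. Proposition~\ref{pr:conv} shows that every universal mapping is limited by a benchmark of this form. For noisy datasets we come within $\epsilon$ of $I_s$ itself, in time polynomial in $n$ and $1/\epsilon$ (Corollary~\ref{co:noisy}).

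For self-disclosure, Theorem~\ref{th:list} gives a polynomial-time universal mapping with $H(X^n|Y)\le\log d+\epsilon$. Thus the bound that \cite{RRG} obtains with full knowledge and exhaustive search needs neither. The same output loses at most $\log d+\epsilon$ bits about every latent feature.

Two lower bounds hold already for $n$ independent fair bits. Disclosing $X_1\oplus X_2$ universally with error probability $\epsilon$ requires $\tilde\Omega(n/\epsilon^2)$ references (Theorem~\ref{th:samples}). With polynomially many references, $\log n-\log\log n-O(1)$ bits of the dataset must be withheld, although one bit suffices when $p$ is known (Theorem~\ref{th:price}).

Section~\ref{sec:def} gives the definitions and the benchmark, and Section~\ref{sec:main} constructs the mapping. Sections~\ref{sec:latent} and~\ref{sec:self} treat latent features and self-disclosure, and Section~\ref{sec:concl} concludes. Three auxiliary proofs are in the appendices.

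\subsection{Notation}

All alphabets are finite. We write $X$ for $X^n$, $\mathcal X=\prod_i\mathcal X_i$, and $[M]=\{1,\dots,M\}$. A pmf is a probability mass function, and $\E_q$ denotes expectation when $X\sim q$. The total variation distance is $d_{TV}(p,q)=\frac12\sum_x|p(x)-q(x)|$. Logarithms $\log$ are binary, $\ln$ is natural, and $h$ is the binary entropy function. The symbols $\tilde O$ and $\tilde\Omega$ hide logarithmic factors. Algorithms use exact rational arithmetic and fair coins. Running times are expected times, and accuracy parameters are reciprocals of integers.

\section{Definitions and basic properties}\label{sec:def}

\subsection{Universal perfect sample privacy}

Fix a base symbol in each $\mathcal X_i$. Let $\phi(x)\in\{0,1\}^d$ list the constant $1$, followed by the indicators $\ind\{x_i=a\}$ for all $i$ and all non-base symbols $a$. The coordinates of $\phi$ span the space $\mathcal F$ of additive functions $f(x)=\sum_if_i(x_i)$. The following is a restatement of \cite[Lemma 1]{RRG}.

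\begin{lemma}\label{le:moment}
$Y$ is independent of every $X_i$ if and only if, for every $y$, the vector $\E[\phi(X)\ind\{Y=y\}]$ is a scalar multiple of $\E\,\phi(X)$.
\end{lemma}
\begin{proof}
The first coordinate forces the scalar to be $\Prob\{Y=y\}$. The other coordinates then state that $\Prob\{X_i=a,Y=y\}=\Prob\{X_i=a\}\Prob\{Y=y\}$ for the non-base symbols. The base symbols follow by subtraction.
\end{proof}

We say that a mapping is \emph{private for $q$} if this condition holds when $X\sim q$.

\begin{definition}
A \emph{mapping with $m$ references} is a stochastic mapping from $\mathcal X^{m+1}$ to a finite set. Under $p$, its inputs are $X\sim p$ and $m$ references that are i.i.d.\ with law $p$ and independent of $(W,X)$. It is \emph{universal} if, for every pmf $p$ on $\mathcal X$, its output $Y$ is independent of $X_i$ for all $i\in[n]$.
\end{definition}

Averaging over the references gives an ordinary mapping $p_{Y|X}$ with $W-X-Y$. A universal mapping therefore has perfect sample privacy in exactly the sense of \cite{RRG}, with no failure probability.

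Fix the channel $p_{W|X}$, and let $k=|\mathcal W|\ge2$. Let $I_s(q)$ be the supremum of $I(W;Y)$ over mappings private for $q$, when $X\sim q$. It is attained with a finite output alphabet \cite[Proposition 3]{RRG}.

\begin{definition}
Let $\mathcal B_\delta(p)=\{q:\supp q\subseteq\supp p,\ d_{TV}(p,q)\le\delta\}$. The \emph{robust capacity} is
\[
I_s^\delta(p)=\inf_{q\in\mathcal B_\delta(p)}I_s(q).
\]
\end{definition}

\subsection{Fundamental properties of the robust capacity}

Put $\omega_k(\gamma)=\gamma\log k+h(\gamma)$. We use a standard continuity bound.

\begin{lemma}\label{le:cont}
Suppose that $A,A'$ take values in a set of size $k$, and that the laws of $(A,B)$ and $(A',B')$ are within distance $\gamma\le1/2$. Then $|H(A|B)-H(A'|B')|\le\omega_k(\gamma)$ and $|I(A;B)-I(A';B')|\le2\omega_k(\gamma)$.
\end{lemma}
\begin{proof}
Each of the two laws is a mixture that gives weight $1-\gamma$ to a common law. Let $H_0$ be the conditional entropy under that law. Conditioning on the mixture index shows that both conditional entropies lie between $(1-\gamma)H_0$ and $(1-\gamma)H_0+\omega_k(\gamma)$. Taking $B,B'$ constant bounds $|H(A)-H(A')|$ in the same way.
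\end{proof}

A universal mapping must also be private for the distributions that it cannot tell apart from $p$. This makes the robust capacity unavoidable.

\begin{proposition}\label{pr:conv}
If $(m+1)\delta\le1/2$, every universal mapping with $m$ references satisfies
\[
I(W;Y)\le I_s^\delta(p)+2\omega_k\big((m+1)\delta\big).
\]
\end{proposition}
\begin{proof}
Let $q\in\mathcal B_\delta(p)$. The laws of $(W,Y)$ under $p$ and under $q$ are within distance $(m+1)\delta$. Under $q$, universality gives $I(W;Y)\le I_s(q)$. Apply Lemma~\ref{le:cont} and take the infimum over $q$.
\end{proof}

To compare $I_s^\delta$ with $I_s$, let $\kappa(p)\in[1,\infty)$ be the smallest number such that
\[
\max_{x\in\supp p}|f(x)|\le\kappa(p)\,\E_p|f|\qquad\text{for all }f\in\mathcal F.
\]
Call $p$ \emph{$\gamma$-noisy} if each $X_i$ takes each of its values with conditional probability at least $\gamma$, given the other samples. This holds whenever the samples are conditionally independent observations of an arbitrary hidden variable, through channels whose transition probabilities are at least $\gamma$.

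\begin{proposition}\label{pr:stab}
If $17\kappa(p)\delta\le1/2$, then
\[
I_s(p)-2\omega_k\big(17\kappa(p)\delta\big)\le I_s^\delta(p)\le I_s(p).
\]
In particular, $I_s^\delta(p)\to I_s(p)$ as $\delta\to0$. If $p$ is $\gamma$-noisy, then $\kappa(p)\le1+n/\gamma$.
\end{proposition}
\begin{proof}
See Appendix~\ref{ap:stab}.
\end{proof}

\section{A universal disclosure mapping}\label{sec:main}

We place $X$ at a random position among the references, which gives a \emph{pool} $Z_1,\dots,Z_M$ with $M=m+1$. It is not enough to apply a mapping that is private for the empirical distribution of the pool.

\begin{example}\label{ex:naive}
Let $Y$ be the set of datasets that occur in the pool. Given the pool, $Y$ is constant, so it is private for the empirical distribution. Yet if $n=1$ and $X_1$ is a fair bit, the output $Y=\{0\}$ certifies that $X_1=0$.
\end{example}

Instead, we split the pool into two halves. An output computed from the half that does not contain $X$ is independent of $X$, hence private and useless. We will find large portions of the two halves with exactly the same marginals, and let these portions exchange roles. The exchange alters no marginal of the analyst's posterior, but afterwards the output almost always describes the half that does contain $X$.

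\subsection{Preliminaries}

Fix $\delta\in(0,1/2]$ and put
\[
\Lambda=\lceil\ln(8M/\delta)\rceil,\qquad\phi_j=\phi(Z_j).
\]
For $I\subseteq[M]$, let $\Phi_I$ be the matrix with columns $\phi_j$, $j\in I$. Let $\Pi^I$ be the orthogonal projection of $\mathbb R^I$ onto the row space of $\Phi_I$. The \emph{leverage} of $j\in I$ is $\tau_j(I)=\Pi^I_{jj}$. Since $\Pi^I$ is a projection of rank at most $d$,
\begin{equation}\label{eq:lev}
\sum_{j\in I}\tau_j(I)\le d,\qquad\sum_{l\in I}(\Pi^I_{jl})^2=\tau_j(I),\qquad\Phi_I\Pi^I=\Phi_I.
\end{equation}
Moreover,
\begin{equation}\label{eq:minnorm}
\tau_j(I)=\min\{\|c\|_2^2:\Phi_Ic=\phi_j\}.
\end{equation}
Hence $0<\tau_j(I)\le1$, and $\tau_j(I)=1$ exactly when $\phi_j$ is outside the span of the other columns. Also, leverages cannot increase when $I$ grows.

Call $C\subseteq[M]$ \emph{flat} if $\tau_j(C)\le1/(8\Lambda)$ for all $j\in C$. By monotonicity, a union of flat sets is flat. Every $I$ therefore has a largest flat subset $C(I)$, which we call its \emph{core}, and $C(I)\subseteq C([M])$.

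\begin{lemma}\label{le:core}
The core is computable in polynomial time, and $|I\setminus C(I)|\le d+8\Lambda d\ln M$.
\end{lemma}
\begin{proof}
See Appendix~\ref{ap:core}.
\end{proof}

For $j\in C(I)$, define
\[
t_j(I)=\min\Big\{\frac12,\ \frac\delta8+\frac{4\Lambda}{\delta}\,\tau_j(C(I))\Big\},\qquad v_j(I)=1-2t_j(I).
\]
For $j\in I\setminus C(I)$, put $v_j(I)=0$. These weights depend only on the datasets indexed by $I$.

\begin{lemma}\label{le:weights}
For every pool and every $I\subseteq[M]$:
\begin{enumerate}
\item $v_j(I)\le v_j([M])$ for all $j\in I$;
\item $t_j(I)\ge\sqrt{2\Lambda\,\tau_j(C(I))}$ for all $j\in C(I)$;
\item if
\begin{equation}\label{eq:M}
M\ge50\,d\Lambda^2/\delta^2,
\end{equation}
then $\sum_{j\in I}(1-v_j(I))\le\delta(|I|+M)/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows from $C(I)\subseteq C([M])$ and the monotonicity of leverage. For the second, the term $1/2$ in the minimum is large enough by flatness, and the other term is large enough by the arithmetic--geometric mean inequality. For the third, Lemma~\ref{le:core} and \eqref{eq:lev} bound the sum by
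\[
\frac{\delta|I|}4+d\Big(1+8\Lambda\ln M+\frac{8\Lambda}\delta\Big)\le\frac{\delta|I|}4+\frac{25\,d\Lambda^2}{2\delta}\le\frac{\delta|I|}4+\frac{\delta M}4.
\]
Here we used $\ln M\le\Lambda$ and $\delta\le1/2$, and then \eqref{eq:M}.
\end{proof}

Now let $\sigma_1,\dots,\sigma_M$ be independent fair signs, and let $I_s=\{j:\sigma_j=s\}$ for $s\in\{+,-\}$. (In this section and in the proof of Theorem~\ref{th:util}, $I_s$ denotes this index set and not the capacity.) Write $C=C([M])$ and $t_j=t_j([M])$. Define $\zeta,\xi\in\mathbb R^C$ and the \emph{matching weights} $a_j$ by
\begin{equation}\label{eq:a}
\zeta_j=\sigma_j(1-t_j),\qquad\xi=\Pi^C\zeta,\qquad
a_j=\begin{cases}1-t_j-\sigma_j\xi_j,&j\in C,\\0,&j\notin C.\end{cases}
\end{equation}
Let $\mathcal G$ be the event that $|\xi_j|\le t_j$ for all $j\in C$.

\begin{lemma}\label{le:match}
For every pool,
\begin{equation}\label{eq:match}
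\sum_{j\in I_+}a_j\phi_j=\sum_{j\in I_-}a_j\phi_j.
\end{equation}
The event $\mathcal G$ has probability at least $1-\delta/4$ over the signs. On $\mathcal G$, we have $v_j(I_{\sigma_j})\le a_j\le1$ for all $j\in[M]$.
\end{lemma}
\begin{proof}
The vector $(\sigma_ja_j)_{j\in C}$ equals $\zeta-\Pi^C\zeta$. By \eqref{eq:lev} it lies in the kernel of $\Phi_C$, which is \eqref{eq:match}.

Next, $\xi_j=\sum_{l\in C}\Pi^C_{jl}(1-t_l)\sigma_l$. The coefficients do not depend on the signs, and their squares sum to at most $\tau_j(C)$. Hoeffding's inequality and Lemma~\ref{le:weights} give
\[
\Prob\{|\xi_j|>t_j\}\le2e^{-t_j^2/(2\tau_j(C))}\le2e^{-\Lambda}\le\frac{\delta}{4M},
\]
and a union bound over $j$ applies.

On $\mathcal G$, each $j\in C$ has $v_j([M])=1-2t_j\le a_j\le1$. Each $j\notin C$ has $v_j([M])=a_j=0$. The first part of Lemma~\ref{le:weights} completes the proof.
\end{proof}

The lower bound on $a_j$ is what makes the construction work. The matching weights depend on both halves, but they dominate weights that each half can compute by itself.

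\subsection{General solution}

A \emph{design rule} is an algorithm that receives a rational pmf $\nu$ on $\mathcal X$, given as a list of atoms, and returns a mapping $Q_\nu(y|x)$ that is private for $\nu$. The outputs lie in a fixed finite set, which may be exponentially large, and only the nonzero entries of $Q_\nu$ on $\supp\nu$ are listed. Let $\pi_\nu(y)=\E_\nu Q_\nu(y|X)$ be the output pmf.

Each half of the pool defines a \emph{trimmed empirical distribution}
\begin{equation}\label{eq:nu}
\nu_s(x)=\frac{\sum_{j\in I_s}v_j(I_s)\ind\{Z_j=x\}}{\sum_{j\in I_s}v_j(I_s)},\qquad s\in\{+,-\}.
\end{equation}
If the denominator vanishes, let $\nu_s$ be a fixed point mass. Algorithm~\ref{alg} defines our mapping. By Lemma~\ref{le:match}, the three probabilities in its last step are nonnegative.

\begin{algorithm}[t]
\caption{Universal disclosure from a design rule}\label{alg}
\begin{algorithmic}[1]
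\State Draw $J$ uniformly from $[M]$. Put $Z_J=X$, and fill the other positions with the references.
\State Draw the signs $\sigma_1,\dots,\sigma_M$, and put $s=\sigma_J$.
\State Compute $\nu_+,\nu_-$ from \eqref{eq:nu} and the weights $a_j$ from \eqref{eq:a}. Put $\bar v_j=v_j(I_{\sigma_j})$.
\State If $\mathcal G$ fails, reset every $a_j$ and every $\bar v_j$ to $0$.
\State Output $Y$, and nothing else, using one of three branches:
\Statex \quad (a) with probability $\bar v_J$, draw $Y$ from $Q_{\nu_s}(\cdot|X)$;
\Statex \quad (b) with probability $a_J-\bar v_J$, draw $Y$ from $\pi_{\nu_s}$;
\Statex \quad (c) with probability $1-a_J$, draw $Y$ from $\pi_{\nu_{-s}}$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{th:main}
For every design rule and every $M$, Algorithm~\ref{alg} is universal. Apart from calling the design rule, it runs in time polynomial in $M$, $d$ and $\log(1/\delta)$.

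Suppose that \eqref{eq:M} holds, as it does for some $M=O(d\delta^{-2}\log^2(d/\delta))$. Then, for every $p$, branch (a) is taken with probability at least $1-\delta$. Conditioned on this event, the pool, the signs and $s=\sigma_J$, the pair $(X,Y)$ has pmf $\nu_s(x)Q_{\nu_s}(y|x)$.
\end{theorem}
\begin{proof}
The pool $Z=(Z_1,\dots,Z_M)$ is i.i.d.\ with law $p$, and $Z$, $\sigma$ and $J$ are independent. Fix $y$ and condition on $(Z,\sigma)$. After Step 4 the identity \eqref{eq:match} still holds. Denote its common value by $c$.

Since $Q_{\nu_s}$ is private for $\nu_s$, Lemma~\ref{le:moment} gives
\[
\sum_{j\in I_s}\bar v_j\,Q_{\nu_s}(y|Z_j)\,\phi_j=\pi_{\nu_s}(y)\sum_{j\in I_s}\bar v_j\phi_j,
\]
where terms with $\bar v_j=0$ are omitted. Thus branches (a) and (b) together contribute $\pi_{\nu_s}(y)c$ on half $s$. Adding branch (c), we obtain
\begin{align}
M\,\E[\phi(X)\ind\{Y=y\}\mid Z,\sigma]
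&=\sum_{s}\Big[\pi_{\nu_s}(y)\,c+\pi_{\nu_{-s}}(y)\Big(\sum_{j\in I_s}\phi_j-c\Big)\Big]\nonumber\\
&=\sum_s\pi_{\nu_{-s}}(y)\sum_{j\in I_s}\phi_j.\label{eq:cancel}
\end{align}
The terms containing $c$ cancel when the two values of $s$ are added.

Given $\sigma$, the number $\pi_{\nu_{-s}}(y)$ is a function of $(Z_j)_{j\in I_{-s}}$. It is therefore independent of $(Z_j)_{j\in I_s}$. Taking expectations in \eqref{eq:cancel} gives
\[
\E[\phi(X)\ind\{Y=y\}]=\Big(\frac1M\sum_s\E\big[|I_s|\,\pi_{\nu_{-s}}(y)\big]\Big)\,\E_p\,\phi(X).
\]
By Lemma~\ref{le:moment}, $Y$ is independent of every $X_i$. Nothing was assumed about $p$, so the mapping is universal.

The computation consists of polynomially many projections defined by binary matrices, and of draws from explicit rational pmfs. This gives the running time.

Under \eqref{eq:M}, Lemmas~\ref{le:weights} and~\ref{le:match} bound the probability of missing branch (a) by
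\[
\frac\delta4+\frac1M\sum_s\frac{\delta(|I_s|+M)}4=\delta.
\]
Finally, given $(Z,\sigma)$, the probability that $J=j$ and branch (a) is taken is $\bar v_j/M$. Restricting to $j\in I_s$ and normalizing gives $X\sim\nu_s$.
\end{proof}

\begin{remark}
The proof uses only that $\phi$ is binary with first coordinate $1$. We may therefore add indicators of joint values to $\phi$ and protect any family of subsets of samples, as in \cite{RG,RMRB}. Protecting all subsets of size $t$ requires $d=O((n\max_i|\mathcal X_i|)^t)$, which is polynomial for fixed $t$. Theorems~\ref{th:util} and~\ref{th:cap}, and the upper bounds of Theorem~\ref{th:list} with $d$ in place of $\rank(\mathbf P)$, extend in the same way.
\end{remark}

\begin{remark}
If the references come from an imperfect model $p'$, then $(X,Y)$ is within distance $d_{TV}(p,p')$ of a perfectly private pair. No factor $m$ appears, because it suffices to replace the single input $X$ by a draw from $p'$.
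\end{remark}

\section{Disclosure of a latent feature}\label{sec:latent}

\subsection{Preliminaries}

We first consider a rational utility function $u:\mathcal X\times[K]\to[0,1]$. Let $U(q)$ be the maximum of $\E_q\,u(X,Y)$ over mappings into $[K]$ that are private for $q$. By Lemma~\ref{le:moment}, this is a linear program with $K|\supp q|$ variables. Put
\[
U^\delta(p)=\inf_{q\in\mathcal B_\delta(p)}U(q).
\]

An empirical distribution of polynomially many datasets is typically far from $p$ in total variation. The next lemma shows that closeness on a small class of sets is enough. Let $\mathcal C$ consist of all sets
\begin{equation}\label{eq:class}
\Big\{x:\ f(x)+\lambda\max_{y\in[K]}\big(u(x,y)-f_y(x)\big)>0\Big\},\qquad f,f_1,\dots,f_K\in\mathcal F,\quad\lambda\in\mathbb R.
\end{equation}

\begin{lemma}\label{le:dual}
If $\supp\nu\subseteq\supp p$ and $|\nu(A)-p(A)|\le\Delta$ for all $A\in\mathcal C$, then $U(\nu)\ge U^\Delta(p)$.
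\end{lemma}
\begin{proof}
See Appendix~\ref{ap:dual}.
\end{proof}

Depending on the sign of $\lambda$, the set \eqref{eq:class} is a union or an intersection of $K$ sets. The $y$-th of these is a homogeneous halfspace in the coordinates $(\phi(x),u(x,y))\in\mathbb R^{d+1}$. By Sauer's lemma, $\mathcal C$ cuts out at most $2(N+1)^{K(d+1)}$ subsets of any $N$ points. The Vapnik--Chervonenkis inequality \cite[Theorem 12.5]{DGL} then states that the empirical distribution $\hat p$ of $N$ independent draws from $p$ satisfies
\begin{equation}\label{eq:vc}
\Prob\Big\{\sup_{A\in\mathcal C}|\hat p(A)-p(A)|>\Delta\Big\}\le16\,(N+1)^{K(d+1)}e^{-N\Delta^2/32}.
\end{equation}

\subsection{Attaining the capacity}

\begin{theorem}\label{th:util}
For every $u$ and every $\delta\in(0,1/2]$, there is a universal mapping with $O(Kd\delta^{-2}\log^2(Kd/\delta))$ references such that
\[
\E\,u(X,Y)\ge U^\delta(p)-\delta\qquad\text{for every }p.
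\]
It runs in time polynomial in $K$, $d$, $1/\delta$ and the cost of evaluating $u$.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg} with parameter $\delta_0=\delta/3$ and with the design rule that solves the linear program for $U(\nu)$. Choose $M$ so that \eqref{eq:M} holds for $\delta_0$, and so that
\[
2e^{-M/18}\le\delta_0,\qquad32\,(M+1)^{K(d+1)}e^{-M\delta_0^2/96}\le\delta_0.
\]
An $M$ of the stated order suffices.

By Hoeffding's inequality and \eqref{eq:vc}, the following event has probability at least $1-2\delta_0$: both halves have size at least $M/3$, and their empirical distributions $\hat p_s$ are within $\delta_0$ of $p$ on every set of $\mathcal C$.

Suppose that this event occurs. Both $\nu_s$ and $\hat p_s$ dominate the measure that gives weight $v_j(I_s)/|I_s|$ to each $Z_j$, $j\in I_s$. By Lemma~\ref{le:weights}, this measure has mass at least $1-\delta_0$. Hence $d_{TV}(\nu_s,\hat p_s)\le\delta_0$, and Lemma~\ref{le:dual} gives
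\[
U(\nu_s)\ge U^{2\delta_0}(p)\ge U^\delta(p)\qquad\text{for both values of }s.
\]
By Theorem~\ref{th:main}, the conditional expected utility in branch (a) is $U(\nu_s)$. Since $u\ge0$, we conclude that $\E\,u(X,Y)\ge(1-3\delta_0)U^\delta(p)\ge U^\delta(p)-\delta$.
\end{proof}

For example, the choice $u(x,y)=p_{W|X}(y|x)$ maximizes the probability of guessing $W$ correctly, in time polynomial in $k$. For mutual information, we let the output name a posterior distribution of $W$. In both cases the channel $p_{W|X}$ is evaluated only at polynomially many points, and errors in it cannot affect privacy.

\begin{theorem}\label{th:cap}
Let $\epsilon,\delta\in(0,1/2]$ and $K=(22/\epsilon)^{k-1}$. There is a universal mapping with $\tilde O(Kd/\delta^2)$ references such that, for every $p$,
\[
I(W;Y)\ge I_s^\delta(p)-\epsilon-4\delta\log(4k/\epsilon)-h(\delta).
\]
It runs in time polynomial in $K$, $d$, $1/\delta$ and the cost of evaluating $p_{W|X}$.
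\end{theorem}
\begin{proof}
Put $D=k+\lceil2k/\epsilon\rceil\le4k/\epsilon$. The outputs are the pmfs $r$ on $\mathcal W$ whose entries are positive multiples of $1/D$. Their number is $\binom{D-1}{k-1}\le(8e/\epsilon)^{k-1}\le K$.

Any pmf $\rho$ on $\mathcal W$ can be rounded to an output $r\ge(1-k/D)\rho$. To do so, take the numerators $\lfloor(D-k)\rho(w)\rfloor+1$, and increase one of them until they sum to $D$. Then
\begin{equation}\label{eq:round}
\sum_w\rho(w)\log\frac1{r(w)}\le H(\rho)+\log\frac D{D-k}\le H(\rho)+\epsilon.
\end{equation}

Define the loss
\[
\ell(x,r)=\sum_wp_{W|X}(w|x)\log\frac1{r(w)}\in[0,\log D],
\]
and let $u\in[0,1]$ be a rational approximation of $1-\ell/\log D$ to within $\delta$.

For $q\in\mathcal B_\delta(p)$, take a mapping that attains $I_s(q)$, and replace each of its outputs by the rounded posterior of $W$. This post-processing preserves privacy. By \eqref{eq:round} and Lemma~\ref{le:cont}, the expected loss under $q$ is at most
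\[
L=H(W)+\omega_k(\delta)-I_s^\delta(p)+\epsilon,
\]
where $H(W)$ is computed under $p$. Hence $U^\delta(p)\ge1-L/\log D-\delta$.

The mapping of Theorem~\ref{th:util} therefore has $\E\,\ell(X,Y)\le L+3\delta\log D$. Since $W-X-Y$ and cross-entropy is at least entropy, $H(W|Y)\le\E\,\ell(X,Y)$. Using $k\le D\le4k/\epsilon$ gives the claim.
\end{proof}

For a fixed alphabet size $k$, Theorem~\ref{th:cap} and Proposition~\ref{pr:conv} bracket what $m$ references can achieve. Up to small additive errors, the robust capacity is attainable at radius $\tilde O(\sqrt{d/m})$, and it cannot be exceeded at radius $o(1/m)$. For noisy data the radius ceases to matter.

\begin{corollary}\label{co:noisy}
Fix $k$. For all $\epsilon,\gamma>0$, there is a universal mapping that satisfies
\[
I(W;Y)\ge I_s(p)-\epsilon\qquad\text{for every $\gamma$-noisy }p.
\]
It runs in time polynomial in $n$, $1/\gamma$, $1/\epsilon$ and the cost of evaluating $p_{W|X}$.
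\end{corollary}
\begin{proof}
We may assume that $\epsilon\le1$. A $\gamma$-noisy distribution has $|\mathcal X_i|\le1/\gamma$, so $d\le n/\gamma$. Apply Theorem~\ref{th:cap} with accuracy $\epsilon/2$ and with $\delta$ of order $c_k\epsilon^2\gamma/n$, where $c_k>0$ is a sufficiently small constant depending on $k$. Then apply Proposition~\ref{pr:stab}.
\end{proof}

For this mapping, the proofs show that $\E\,\ell(X,Y)$ is within $\epsilon$ of $H(W)-I_s(p)$. Averaging the loss over repeated runs thus also estimates the synergy measure $I_s$ of noisy data in polynomial time.

\subsection{The number of references}

Let $X$ be uniform on $\{\pm1\}^n$, and let $W=X_1X_2$. When $p$ is known, $Y=W$ is perfectly private.

This example is also robust. Take $u(x,y)=\ind\{y=x_1x_2\}$ and $q\in\mathcal B_\delta(p)$. The measure $q_0(x)=\min\{q(x),q(-x)\}$ has mass at least $1-2\delta$, and under it each $X_i$ is a fair sign given $W$. Output $W$ with probability $q_0(x)/q(x)$, and otherwise output an independent draw from the law of $W$ under the normalized $q_0$. This mapping is private for $q$, so $U^\delta(p)\ge1-2\delta$.

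Theorem~\ref{th:util} therefore discloses $W$ with error probability at most $3\delta$ from $\tilde O(n/\delta^2)$ references. This is optimal up to logarithms. The proof adapts the fingerprinting, or score attack, method of differential privacy \cite{BUV,CWZ}.

\begin{theorem}\label{th:samples}
Let $n\ge3$ and $\epsilon\in(0,1/4]$. Suppose that a universal mapping with $m$ references outputs $Y\in\{\pm1\}$, and that $\Prob\{Y\ne X_1X_2\}\le\epsilon$ under the uniform distribution. Then
\[
m\ge\frac{n-2}{32\,\epsilon^2\ln(2/\epsilon)}.
\]
\end{theorem}
\begin{proof}
Denote the references by $X^{(1)},\dots,X^{(m)}$, and put $W^{(l)}=X_1^{(l)}X_2^{(l)}$. Fix $i\ge3$, and consider $p_\theta(x)=2^{-n}(1+\theta x_1x_2x_i)$ for $|\theta|<1$. Under $p_\theta$ the sample $X_i$ has mean zero, so universality forces $YX_i$ to have mean zero. Written as an expectation under the uniform distribution, this says
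\[
\E\Big[YX_i\,(1+\theta WX_i)\prod_{l=1}^m\big(1+\theta W^{(l)}X_i^{(l)}\big)\Big]=0.
\]
Take the coefficient of $\theta$ and average over $i=3,\dots,n$. This gives
\[
\E[YW]=-\E[YT],\qquad T=\frac1{n-2}\sum_{i=3}^n\sum_{l=1}^mX_iW^{(l)}X_i^{(l)}.
\]
Let $A=\{Y\neq W\}$. Since $\E[WT]=0$, we have
\begin{equation}\label{eq:score}
\tfrac12\le\E[YW]=\E[(W-Y)T]\le2\,\E[|T|\ind_A].
\end{equation}
In particular, $\Prob(A)>0$ and $m>0$.

The $m(n-2)$ terms in the sum defining $T$ are independent fair signs. Hence $\E\,e^{\lambda|T|}\le2e^{\lambda^2V/2}$ for $\lambda>0$, where $V=m/(n-2)$. Jensen's inequality gives
\[
e^{\lambda\E[|T|\,\mid A]}\le2e^{\lambda^2V/2}/\Prob(A).
\]
Optimizing $\lambda$, and using that $z\sqrt{\ln(2/z)}$ increases on $(0,1/4]$, we obtain $\E[|T|\ind_A]\le\epsilon\sqrt{2V\ln(2/\epsilon)}$. Substituting this into \eqref{eq:score} proves the theorem.
\end{proof}

\section{Synergistic self-disclosure}\label{sec:self}

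\subsection{Disclosure through a short list}

Suppose now that the user wishes to reveal as much of $X$ as possible. Let $\mathbf P$ be the matrix of \cite{RRG}, whose rank is the dimension of the span of $\{\phi(x):x\in\supp p\}$. In particular, $\rank(\mathbf P)\le d$. With $p$ known, the optimal mapping of \cite{RRG} achieves $H(X|Y)\le\log\rank(\mathbf P)$.

\begin{theorem}\label{th:list}
For every $\delta\in(0,1/2]$, there is a universal mapping with $O(d\delta^{-2}\log^2(d/\delta))$ references, running in time polynomial in $d$ and $1/\delta$, whose output is a set $Y\subseteq\mathcal X$. For every $p$,
\[
|Y|\le\rank(\mathbf P)\qquad\text{and}\qquad\Prob\{X\in Y\}\ge1-\delta.
\]
Consequently, for every latent feature $W$,
\begin{equation}\label{eq:loss}
I(W;X)-I(W;Y)\le H(X|Y)\le\log\rank(\mathbf P)+h(\delta)+\delta\log|\mathcal X|.
\end{equation}
Conversely, there is a $p$ for which every private mapping, even one designed for $p$, has $H(X|Y)=\log d$.
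\end{theorem}
\begin{proof}
We use the vertex decomposition of \cite{RRG} as the design rule, but only for distributions with at most $M$ atoms. Given $\nu$, consider the polytope of pmfs $\rho$ on $\supp\nu$ with $\E_\rho\phi=\E_\nu\phi$. A rational point of an explicitly given rational polytope can be written as a convex combination of vertices in polynomial time \cite[Theorem 6.5.11]{GLS}. Write $\nu=\sum_l\beta_l\rho_l$ in this way.

On input $x$, the rule selects $l$ with probability $\beta_l\rho_l(x)/\nu(x)$ and outputs the set $\supp\rho_l$. This set contains $x$. The posterior given $l$ is $\rho_l$, so the rule is private for $\nu$ by Lemma~\ref{le:moment}. Since $\rho_l$ is a vertex, the vectors $\phi(x)$ on its support are linearly independent. Thus every list produced by Algorithm~\ref{alg} has at most $\rank(\mathbf P)$ elements. Theorem~\ref{th:main} gives universality and $\Prob\{X\in Y\}\ge1-\delta$.

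Conditioning on whether $X\in Y$ yields the second inequality in \eqref{eq:loss}. The first follows from $W-X-Y$, since $I(W;X)-I(W;Y)=I(W;X|Y)\le H(X|Y)$.

For the converse, let $p$ be uniform on the $d$ datasets that have at most one non-base symbol. Their vectors $\phi(x)$ are linearly independent. By Lemma~\ref{le:moment}, every posterior then equals $p$, so $H(X|Y)=\log d$.
\end{proof}

\begin{example}
For $n\ge2$ arbitrarily correlated bits, take $\delta=1/n$. From $\tilde O(n^3)$ references, the user publishes at most $n+1$ strings. Her own string is among them with probability at least $1-1/n$, and at most $\log(n+1)+2$ bits about it remain hidden. Nevertheless, an analyst who knows $p$ learns exactly nothing about any single bit. Taking $\delta=1/n^2$ reduces the bound to $\log(n+1)+o(1)$.
\end{example}

\subsection{The price of universality}

The converse in Theorem~\ref{th:list} uses a degenerate distribution, and other distributions are much easier when they are known. For uniform signs, the output $Y=\{X,-X\}$ is private and hides only one bit. We show that a universal mapping cannot exploit this. In particular, the additive error $\epsilon$ of Corollary~\ref{co:noisy} cannot be achieved with polynomially many references for features with unbounded alphabets.

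\begin{theorem}\label{th:price}
There is an absolute constant $c_0$ such that, for $n\ge2$, every universal mapping on $\{\pm1\}^n$ with $m$ references satisfies
\[
H(X|Y)\ge\log n-\log\log\big(n(m+1)^2\big)-c_0
\]
under the uniform distribution.
\end{theorem}
\begin{proof}
Put $R=n(m+1)^2$. Draw $z_1,\dots,z_R$ independently and uniformly from $\{\pm1\}^n$, and run the mapping under their empirical distribution $p_z$. The $m+1$ inputs use distinct indices with probability at least $1-1/(2n)$, and in that case they are independent and uniform. By Lemma~\ref{le:cont}, the value of $H(X|Y)$ in this experiment differs from its value under the uniform distribution by at most $3/2$. It therefore suffices to bound $H(X|Y,z_1,\dots,z_R)$ from below.

Let $\Psi$ be the matrix with columns $z_j/\sqrt n$. We use the restricted isometry property of random sign matrices \cite[Theorem 5.2]{BDDW}. There are absolute constants $c_1\in(0,1]$ and $c_2>0$ such that, with probability at least $1-2e^{-c_2n}$,
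\begin{equation}\label{eq:rip}
\tfrac12\|b\|_2^2\le\|\Psi b\|_2^2\le\tfrac32\|b\|_2^2
\end{equation}
for all $b$ with at most $N=\lfloor c_1n/\log R\rfloor$ nonzero entries. If $N<17$, the theorem is trivial for large $c_0$. Assume that $N\ge17$ and that \eqref{eq:rip} holds. Then the $z_j$ are distinct.

Let $w$ be the posterior of $X$ on $z_1,\dots,z_R$ given some output, and put $b_j=w_j-1/R$. The mapping is private for $p_z$, so $\Psi b=0$. Also $\|b\|_1\le2$. As is standard in compressed sensing, split the coordinates into blocks $T_0,T_1,\dots$ of size $N$, in decreasing order of $|b_j|$. Then $\|b_{T_{l+1}}\|_2\le\|b_{T_l}\|_1/\sqrt N$. Since $\Psi b_{T_0}=-\sum_{l\ge1}\Psi b_{T_l}$, property \eqref{eq:rip} gives
\[
\|b_{T_0}\|_2\le\sqrt3\sum_{l\ge1}\|b_{T_l}\|_2\le2\sqrt{3/N}.
\]
The entries outside $T_0$ are at most $2/N$ in absolute value, so their squares sum to at most $4/N$. Hence
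\[
\|w\|_2^2=\|b\|_2^2+1/R\le17/N,\qquad H(w)\ge-\log\|w\|_2^2\ge\log(N/17).
\]
It follows that $H(X|Y,z_1,\dots,z_R)\ge(1-2e^{-c_2n})\log(N/17)$. Since $c_1n/(2\log R)\le N\le n$ and $e^{-c_2n}\log n$ is bounded, the theorem follows.
\end{proof}

\section{Conclusions}\label{sec:concl}

Perfect sample privacy requires neither knowledge of the data distribution nor exponential computation. A source of reference datasets suffices, and estimation errors then affect only the utility. In polynomial time, one can approach the worst-case optimal self-disclosure for all distributions, and the robust capacity for every feature with a bounded alphabet. For a fixed number of outputs, the required number of references is $\tilde\Theta(d/\delta^2)$.

The guarantees have limits. The references must follow the law of the protected dataset and must be unknown to the analyst. Each guarantee concerns one disclosure, and that disclosure may reveal references. The cost in Theorem~\ref{th:cap} is exponential in $|\mathcal W|$. Theorem~\ref{th:price} rules out a polynomial cost for all features, but we have not determined the best dependence on $|\mathcal W|$. It also remains open which explicitly described models of correlated data admit efficient mappings that withhold $o(\log n)$ bits. By Theorem~\ref{th:price}, such mappings cannot be universal.

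\appendices

\section{Proof of Proposition~\ref{pr:stab}}\label{ap:stab}

The upper bound holds because $p\in\mathcal B_\delta(p)$. For the lower bound, write $\kappa=\kappa(p)$ and $\|f\|_\infty=\max_{x\in\supp p}|f(x)|$. Let $q\in\mathcal B_\delta(p)$. For $f\in\mathcal F$,
\begin{equation}\label{eq:l1}
\E_q|f|\ge\E_p|f|-\delta\|f\|_\infty\ge\|f\|_\infty/(2\kappa).
\end{equation}

Let $Q$ attain $I_s(p)$, and let $\pi$ be its output pmf under $p$. For each $y$, define a linear functional on $\mathcal F$ by
\[
L_y(f)=\E_q\big[(Q(y|X)-\pi(y))f(X)\big].
\]
The same expectation under $p$ vanishes. Therefore $|L_y(f)|\le e_y\|f\|_\infty$, where
\[
e_y=\sum_x|q(x)-p(x)|\,\big(Q(y|x)+\pi(y)\big),\qquad\sum_ye_y\le4\delta.
\]
By \eqref{eq:l1}, $|L_y(f)|\le2\kappa e_y\,\E_q|f|$. The Hahn--Banach theorem in $L^1(q)$ gives a function $g_y$ with $|g_y|\le2\kappa e_y$ such that $L_y(f)=\E_q[g_yf]$ for all $f\in\mathcal F$.

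On $\supp q$, define
\[
Q'(y|x)=\frac{Q(y|x)-g_y(x)+2\kappa e_y}{1+16\kappa\delta}.
\]
Then $Q'\ge Q/(1+16\kappa\delta)$ and $\sum_yQ'(y|x)\le1$. Assign the remaining probability to a new output symbol. For each original output $y$ and each $f\in\mathcal F$,
\[
\E_q[Q'(y|X)f(X)]=\frac{\pi(y)+2\kappa e_y}{1+16\kappa\delta}\,\E_qf.
\]
The new symbol satisfies an identity of the same form, by subtraction. Thus $Q'$ is private for $q$, by Lemma~\ref{le:moment}.

The laws of $(W,Y)$ under $(p,Q)$ and under $(q,Q')$ are within distance $\delta+16\kappa\delta\le17\kappa\delta$. Lemma~\ref{le:cont} now gives $I_s(q)\ge I_s(p)-2\omega_k(17\kappa\delta)$.

Finally, let $p$ be $\gamma$-noisy and let $f=\sum_if_i$. Put $o_i=\max f_i-\min f_i$. If $o_i>0$, then given the samples other than $X_i$, the function $f$ takes two values that differ by $o_i$, each with probability at least $\gamma$. Hence $\E_p|f|\ge\gamma o_i$, and
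\[
\|f\|_\infty\le|\E_pf|+\sum_io_i\le(1+n/\gamma)\,\E_p|f|.
\]

\section{Proof of Lemma~\ref{le:core}}\label{ap:core}

Start from $I$, and repeatedly delete an index whose leverage in the current set exceeds $1/(8\Lambda)$. By monotonicity, no element of $C(I)$ is ever deleted. The final set is flat, so it equals $C(I)$. This takes polynomial time. We count the deletions by a determinant argument in the spirit of \cite{DV}.

Let $r\le d$ be the dimension of the span of $\{\phi_j:j\in I\}$. Keep $r$ coordinates on which the projection of this span is injective, and discard the others. By \eqref{eq:minnorm}, no leverage changes.

At any stage, let $I'$ be the current set, and let $B$ be the set of deleted indices whose leverage was $1$ at the time of deletion. A deletion at leverage $1$ lowers the dimension of the current span by one, and any other deletion leaves the span unchanged. Thus $|B|\le d$, the vectors indexed by $B$ are linearly independent modulo the span of those indexed by $I'$, and together the two families span $\mathbb R^r$. It follows that $\tau_j(I'\cup B)=\tau_j(I')$ for $j\in I'$, and that
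\[
\Gamma=\det\sum_{j\in I'\cup B}\phi_j\phi_j^T
\]
is a positive integer.

Initially $\Gamma\le M^d$, by Hadamard's inequality. A deletion at leverage $1$ leaves $\Gamma$ unchanged. By the matrix determinant lemma, every other deletion multiplies $\Gamma$ by $1-\tau_j(I')\le e^{-1/(8\Lambda)}$. There are therefore at most $8\Lambda d\ln M$ deletions of the second kind.

\section{Proof of Lemma~\ref{le:dual}}\label{ap:dual}

By Lemma~\ref{le:moment}, a mapping $Q$ is private for $\nu$ exactly when $\E_\nu[Q(y|X)f(X)]=0$ for all $y$ and all $f\in\mathcal F$ with $\E_\nu f=0$. Linear programming duality gives
\begin{equation}\label{eq:lp}
U(\nu)=\min\Big\{\E_\nu\max_{y}\big(u(X,y)-f_y(X)\big):\ f_y\in\mathcal F,\ \E_\nu f_y=0\text{ for all }y\Big\}.
\end{equation}
Fix a minimizer, and put $g(x)=\max_y(u(x,y)-f_y(x))$. Let $\mathcal H$ be the span of $\mathcal F$ and $g$. We will construct $q\in\mathcal B_\Delta(p)$ that gives every function in $\mathcal H$ the same mean as $\nu$ does.

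Consider measures $0\le\alpha\le\nu$ and $0\le\beta\le p$ such that $\sum_x\alpha(x)F(x)=\sum_x\beta(x)F(x)$ for all $F\in\mathcal H$. They have equal mass, because $\mathcal H$ contains the constants. By duality again, the largest possible mass is
\[
\min_{F\in\mathcal H}\ \big\{\E_\nu(1-F)^++\E_pF^+\big\},
\]
where $z^+=\max\{z,0\}$. For $F\in\mathcal H$, put
\[
\bar F=\min\{F^+,1\}=\int_0^1\ind\{F>t\}\,dt.
\]
Each set $\{F>t\}$ belongs to $\mathcal C$, so $|\E_\nu\bar F-\E_p\bar F|\le\Delta$. Since $(1-F)^+\ge1-\bar F$ and $F^+\ge\bar F$, the minimum is at least $1-\Delta$.

Take $\alpha,\beta$ of largest mass, and set $q=\beta+\nu-\alpha$. This is a pmf supported in $\supp p$. Both $q$ and $p$ dominate $\beta$, so $q\in\mathcal B_\Delta(p)$. Moreover, $\E_qF=\E_\nu F$ for all $F\in\mathcal H$. In particular, $\E_qf_y=0$ for all $y$, so the same functions $f_y$ are feasible in \eqref{eq:lp} for $q$. Therefore
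\[
U^\Delta(p)\le U(q)\le\E_qg=\E_\nu g=U(\nu).
\]

\end{document}
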